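\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\barp}{\overline{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{exmp}[remark]{\bf Example}

\title[\null]{A direct proof of the closed-form expression for finite predictor
coefficients of multivariate ARMA processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Inoue's closed-form expression for the
finite predictor coefficients of a multivariate ARMA process. We write down a
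function that satisfies the Yule--Walker orthogonality relations by
construction, and check that it is a polynomial. This one check yields both the
expression and the invertibility of the matrix inverted in it. The only tools
are multiplication of Fourier series and the residue theorem. Alternating
projections, the series representation of the predictor and the Treil--Volberg
theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Write $\T$ for the unit circle in $\C$ and $\overline{\D}$ for the closed disk
that it bounds. Let $d\in\N$, and let $\{X_k:k\in\Z\}$ be a $d$-variate ARMA
(autoregressive moving-average) process. By this we mean a weakly stationary
$\C^d$-valued process with mean zero whose spectral density factors as $w=hh^*$
on $\T$, where
\begin{equation}
\mbox{$h$ is a rational $d\times d$ matrix function, and $h$, $h^{-1}$ have no
poles in $\overline{\D}$.}
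\label{eq:C}
\end{equation}
Such a density can also be factored in the opposite order: there is a function
$h_{\sharp}$ with the property \eqref{eq:C} such that
\begin{equation}
w=hh^*=h_{\sharp}^*h_{\sharp}\qquad\mbox{on $\T$}
\label{eq:fact}
\end{equation}
(see \cite{Roz,IKP2}). The pair $(h,h_{\sharp})$ is the data in terms of which
the result below is stated, and we fix it throughout. For $n\in\N$, let
$P_{[-n,-1]}X_0$ be the entrywise orthogonal projection of $X_0$ onto the span
of the entries of $X_{-n},\dots,X_{-1}$. The matrices
$\phi_{n,j}\in\C^{d\times d}$ in
\begin{equation}
P_{[-n,-1]}X_0=\sum_{j=1}^n\phi_{n,j}X_{-j}
\label{eq:phi}
\end{equation}
are called the finite predictor coefficients.

Inoue \cite[Theorem 6]{I20} expressed $\phi_{n,j}$ in closed form, through
matrices whose sizes do not grow with $n$, and so obtained a way to compute
$\phi_{n,1},\dots,\phi_{n,n}$ in $O(n)$ operations. The purpose of this paper
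is to prove that result, which is Theorem \ref{thm:main} below, by a short
direct argument. The hypotheses, the range of $n$ and the formula are those of
\cite{I20}.

The proof in \cite{I20} starts from a representation of $\phi_{n,j}$ as a
series of iterated infinite sums, due to Inoue et al.\ \cite{IKP2} and, for
$d=1$, to Inoue and Kasahara \cite{IK06}. That representation rests on von
Neumann's alternating projection theorem and on the intersection of past and
future property \cite{IKP1}. Its terms are evaluated by induction, which leads
to a Neumann series of matrices. To sum this series, \cite{I20} applies the
theorem of Treil and Volberg \cite{TV} to the dual process and proves that a
certain Gram matrix is nonsingular. The later formulas for inverse block
Toeplitz matrices in \cite{I23} are also obtained from alternating projections.

We use none of these steps. The polynomial $\Phi(z)=I_d-\sum_jz^j\phi_{n,j}$ is
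characterized by the absence of the powers $z,\dots,z^n$ from the Fourier series
of $\Phi w$. Now suppose that $f$ contains only the powers $z^k$ with $k\le0$,
and $g$ only those with $k\ge n+1$. Then the function
\[
\Phi=fh^{-1}+g(h_{\sharp}^*)^{-1}
\]
has this property automatically, because $\Phi w=fh^*+gh_{\sharp}$. For an
explicit choice of $f$ and $g$, we check that $\Phi$ is a polynomial as soon as
one linear system of fixed size is satisfied. With right-hand side zero, the
check shows that the system is nonsingular. With the appropriate nonzero
right-hand side, it gives the formula.

The ingredients have a history. Splitting $\Phi w$ into two tails and dividing
them by Wiener--Hopf factors is the device behind Baxter's inequality
\cite{Bax}; see Baxter and Hirschman \cite{BH} for a related inversion formula.
Chigansky and Kleptsyna \cite{CK} use the two tails in the asymptotic analysis
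of univariate long-memory predictors. B\"ottcher and Silbermann \cite{BS}
expressed the inverse of a block Toeplitz matrix through the inverse of an
operator on $\ell^2$ built from two Hankel operators. B\"ottcher's short proof
\cite{Bo} of their formula shows that the matrix and the operator are invertible
simultaneously, and our nonsingularity argument is a finite-dimensional relative
of this fact. We invoke none of these results, and we invert neither a Toeplitz
matrix nor an operator on $\ell^2$. From \cite{I20} we keep the building block
matrices and the factorization of a Hankel matrix in Lemma \ref{lem:hankel},
which we reprove by one residue computation. Our contribution is the direct
verification, together with a proof in a few lines of the correspondence between
the poles of $h^{-1}$ and $h_{\sharp}^{-1}$ found in \cite{I20}.

The plan of the paper is the following. Section \ref{sec:2} fixes notation and
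recalls the Yule--Walker equations. Section \ref{sec:3} compares the poles of
$h^{-1}$ and $h_{\sharp}^{-1}$. Section \ref{sec:4} defines the matrices that
enter the formula, and Section \ref{sec:5} states it. Appendix \ref{sec:A}
evaluates the sums that define three of these matrices. Appendix \ref{sec:B}
proves the main theorem; the only earlier result it uses is Proposition
\ref{prop:YW}. Results of \cite{I20} are numbered as in its arXiv version.


\section{Preliminaries}\label{sec:2}

For a matrix $a$, the symbols $a^{\top}$, $\overline{a}$ and $a^*$ stand for its
transpose, complex conjugate and adjoint. The identity matrix of size $m$ is
$I_m$. Empty sums are zero.

Let $\W$ be the set of functions $F:\T\to\C^{d\times d}$ with an absolutely
convergent Fourier series $F(z)=\sum_{k\in\Z}z^k[F]_k$. It is closed under
pointwise products and adjoints, and
\[
[F_1F_2]_k=\sum_{j\in\Z}[F_1]_j[F_2]_{k-j},\qquad [F^*]_k=([F]_{-k})^*.
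\]
Let $\W_{\ge m}$ (resp., $\W_{\le m}$) consist of those $F\in\W$ with $[F]_k=0$
for $k<m$ (resp., $k>m$). Multiplication by an element of $\W_{\ge0}$ preserves
$\W_{\ge m}$, and multiplication by an element of $\W_{\le0}$ preserves
$\W_{\le m}$. By \eqref{eq:C}, the functions $h^{\pm1}$ and $h_{\sharp}^{\pm1}$
lie in $\W_{\ge0}$, so their adjoints lie in $\W_{\le0}$.

The spectral density is normalized by $E[X_jX_k^*]=[w]_{j-k}$. The Yule--Walker
equations then take the following familiar form.

\begin{proposition}\label{prop:YW}
Let $n\ge0$, and let $\Phi(z)=\sum_{j=0}^nz^j\Phi_j$, with
$\Phi_j\in\C^{d\times d}$, satisfy
\begin{equation}
[\Phi w]_k=0,\qquad k\in\{1,\dots,n\}.
\label{eq:YW}
\end{equation}
\begin{enumerate}
\item[(i)] If $\Phi_0=0$, then $\Phi=0$.
\item[(ii)] If $\Phi_0=I_d$, then $\phi_{n,j}=-\Phi_j$ for $j\in\{1,\dots,n\}$.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof]
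(i) The mean of $(\Phi h)(\Phi h)^*=\Phi w\Phi^*$ over $\T$ is
$\sum_{k=1}^n[\Phi w]_k\Phi_k^*=0$. Hence $\Phi h=0$, and so $\Phi=0$.

(ii) We have $E[(\sum_{j=0}^n\Phi_jX_{-j})X_{-k}^*]=[\Phi w]_k$. Thus, for
$\Phi_0=I_d$, \eqref{eq:YW} is equivalent to
$P_{[-n,-1]}X_0=-\sum_{j=1}^n\Phi_jX_{-j}$. The coefficients in \eqref{eq:phi}
are unique by (i).
\end{proof}


\section{The poles of $h^{-1}$ and $h_{\sharp}^{-1}$}\label{sec:3}

Let $1/\barp_1,\dots,1/\barp_K$ be the distinct poles of $h^{-1}$ in $\C$, and
let $m_1,\dots,m_K$ be their orders; thus $0<|p_{\mu}|<1$. Let $m_0\ge0$ be the
order of the pole at $\infty$, with $m_0=0$ if there is none, and put $p_0:=0$.
Here the order of a pole of a matrix function is the largest order among its
entries. We write the partial fraction expansion of $h^{-1}$ as
\begin{equation}
-h(z)^{-1}=\rho_0
+\sum_{\mu=1}^K\sum_{j=1}^{m_{\mu}}\frac{\rho_{\mu,j}}{(1-\barp_{\mu}z)^j}
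+\sum_{j=1}^{m_0}z^j\rho_{0,j},
\label{eq:pf}
\end{equation}
with coefficients in $\C^{d\times d}$.

For a rational matrix function $F$, put $F^{\dagger}(z):=F(1/\overline{z})^*$.
This function is rational and agrees with $F^*$ on $\T$. In particular,
\begin{equation}
-h^{\dagger}(z)^{-1}=\rho_0^*
+\sum_{\mu=1}^K\sum_{j=1}^{m_{\mu}}\frac{z^j\rho_{\mu,j}^*}{(z-p_{\mu})^j}
+\sum_{j=1}^{m_0}z^{-j}\rho_{0,j}^*.
\label{eq:pfdagger}
\end{equation}
We define the rational function
\begin{equation}
U:=h_{\sharp}(h^{\dagger})^{-1}=(h_{\sharp}^{\dagger})^{-1}h.
\label{eq:U}
\end{equation}
The second equality holds on $\T$ by \eqref{eq:fact}, hence identically. On $\T$
we have
\begin{equation}
U=(h_{\sharp}^*)^{-1}h,\qquad U^*=h^{-1}h_{\sharp}^*,
\label{eq:UT}
\end{equation}
and $U^*$ is known as the phase function of $\{X_k\}$. By \eqref{eq:pfdagger},
the poles of $U$ in $\overline{\D}$ are among $p_0,\dots,p_K$, and the order at
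$p_{\mu}$ is at most $m_{\mu}$.

The next result is \cite[Theorem 2]{I20}. We need it only for the closed form of
$\tilde{v}_n$ in Lemma \ref{lem:closed}.

\begin{theorem}\label{thm:poles}
The function $h_{\sharp}^{-1}$ has the same poles as $h^{-1}$ in
$\C\cup\{\infty\}$, with the same orders. It therefore has an expansion of the
form \eqref{eq:pf}, with the same $K$, $p_{\mu}$, $m_{\mu}$ and with some
coefficients $\rho_0^{\sharp}$, $\rho_{\mu,j}^{\sharp}$. For each
$\mu\in\{0,\dots,K\}$ with $m_{\mu}\ge1$, we have
$\rho_{\mu,m_{\mu}}h_{\sharp}(p_{\mu})^*=h(p_{\mu})^*\rho_{\mu,m_{\mu}}^{\sharp}$.
\end{theorem}

\begin{proof}[\bf Proof]
Multiplication by a matrix function that is holomorphic and invertible at a
point does not change the order of a pole there. So, by \eqref{eq:C} and
\eqref{eq:U}, both $(h^{\dagger})^{-1}$ and $(h_{\sharp}^{\dagger})^{-1}$ have
the same poles in $\overline{\D}$ as $U$, with the same orders. The reflection
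$z\mapsto1/\overline{z}$ gives the first assertion. For the last one, multiply
\eqref{eq:U} by $(z-p_{\mu})^{m_{\mu}}$ and let $z\to p_{\mu}$. By
\eqref{eq:pfdagger} and its analogue for $h_{\sharp}$, this gives
$h_{\sharp}(p_{\mu})\rho_{\mu,m_{\mu}}^*=(\rho_{\mu,m_{\mu}}^{\sharp})^*h(p_{\mu})$,
and we take adjoints.
\end{proof}


\section{Building block matrices}\label{sec:4}

The matrices in this section are those of \cite{I20}. As in that paper, we assume
from now on that $K\ge1$, which excludes only the AR processes. Put
$M:=m_1+\dots+m_K$. We divide matrices with $dM$ rows or columns into $d\times d$
blocks, indexed in lexicographic order by the pairs $(\mu,i)$ with
$\mu\in\{1,\dots,K\}$ and $i\in\{1,\dots,m_{\mu}\}$.

For $k\ge0$ and $i\ge1$, put $p_{\mu,i}(k):=\binom{k}{i-1}p_{\mu}^{k-i+1}$. These
numbers are the Taylor coefficients of $z^k$ at $p_{\mu}$:
\begin{equation}
z^k=\sum_{i\ge1}p_{\mu,i}(k)(z-p_{\mu})^{i-1}.
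\label{eq:taylor}
\end{equation}
Let $\p_k\in\C^{dM\times d}$ be the matrix whose $(\mu,i)$ block is
$p_{\mu,i}(k)I_d$. It decays exponentially as $k\to\infty$, and $\p_0$ is real.

Define $\theta_{\mu,j}\in\C^{d\times d}$ by requiring that
\begin{equation}
U(z)+\sum_{j=1}^{m_{\mu}}\frac{\theta_{\mu,j}}{(z-p_{\mu})^j}
\quad\mbox{be holomorphic at $p_{\mu}$,}
\label{eq:theta}
\end{equation}
that is,
\[
\theta_{\mu,j}=-\lim_{z\to p_{\mu}}\frac{1}{(m_{\mu}-j)!}
\frac{d^{m_{\mu}-j}}{dz^{m_{\mu}-j}}
\left\{(z-p_{\mu})^{m_{\mu}}h_{\sharp}(z)h^{\dagger}(z)^{-1}\right\},
\]
and put $\theta_{\mu,j}:=0$ for $j>m_{\mu}$. For $n\ge0$, define
$\Theta,\Pi_n\in\C^{dM\times dM}$ by
\[
\Theta_{(\mu,i),(\mu,j)}:=\theta_{\mu,i+j-1},\qquad
(\Pi_n)_{(\mu,i),(\mu,j)}:=
\begin{cases}
p_{\mu,j-i+1}(n)I_d,& i\le j,\\
0,& i>j,
\end{cases}
\]
the blocks in the positions $((\mu,i),(\nu,j))$ with $\mu\ne\nu$ being zero.

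Put $c_0:=h(0)$ and $\tilde{h}(z):=h_{\sharp}(\overline{z})^*$. The forward and
backward AR coefficients $a_k$ and $\tilde{a}_k$ are the Taylor coefficients at
$0$ of $-h^{-1}$ and $-\tilde{h}^{-1}$. Equivalently,
\begin{equation}
h(z)^{-1}=-\sum_{k=0}^{\infty}z^ka_k,\qquad
\{h_{\sharp}(z)^*\}^{-1}=-\sum_{k=0}^{\infty}z^{-k}\tilde{a}_k,\qquad z\in\T.
\label{eq:AR}
\end{equation}
Finally, we put
\begin{equation}
\Lambda:=\sum_{\ell=0}^{\infty}\p_{\ell}\p_{\ell}^*,\qquad
v_n:=\sum_{\ell=0}^{\infty}\p_{\ell}a_{n+\ell},\qquad
\tilde{v}_n:=\sum_{\ell=0}^{\infty}\overline{\p}_{\ell}\tilde{a}_{n+\ell},
\qquad n\in\N.
\label{eq:sums}
\end{equation}

These three sums have closed forms \cite[Lemmas 3 and 5]{I20}. For integers
$s\ge0$, let
\[
\kappa_{i,j}^{\mu,\nu}(s):=\sum_{r=0}^{j-1}\binom{s+i-1}{r}\binom{i+j-r-2}{i-1}
\frac{p_{\mu}^{j-r-1}\,\barp_{\nu}^{\,s+i-r-1}}{(1-p_{\mu}\barp_{\nu})^{i+j-r-1}}.
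\]
Let $\Xi_n\in\C^{dM\times dM}$ have $((\mu,i),(\nu,j))$ block
$\kappa_{i,j}^{\mu,\nu}(n+j-1)I_d$. Put
$\tilde{\rho}_{\mu,j}:=(\rho_{\mu,j}^{\sharp})^*$ for $\mu\in\{0,\dots,K\}$, and
let $\rho,\tilde{\rho}\in\C^{dM\times d}$ have $(\mu,j)$ blocks $\rho_{\mu,j}$
and $\tilde{\rho}_{\mu,j}$, respectively.

\begin{lemma}\label{lem:closed}
The $((\mu,i),(\nu,j))$ block of $\Lambda$ is $\kappa_{i,j}^{\mu,\nu}(0)I_d$.
For $n\in\N$,
\[
v_n=\Xi_n\rho+\sum_{\ell=0}^{m_0-n}\p_{\ell}\rho_{0,n+\ell},\qquad
\tilde{v}_n=\overline{\Xi}_n\tilde{\rho}
+\sum_{\ell=0}^{m_0-n}\overline{\p}_{\ell}\tilde{\rho}_{0,n+\ell}.
\]
\end{lemma}


\section{The closed-form expression}\label{sec:5}

For $n\ge0$, put
\[
G_n:=\Pi_n\Theta\Lambda,\qquad \tilde{G}_n:=(\Pi_n\Theta)^*\Lambda^{\top}.
\]
We can now state Theorem 6 of \cite{I20}, together with the invertibility that
its formula presupposes.

\begin{theorem}\label{thm:main}
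For $n\ge m_0$, the matrix $I_{dM}-\tilde{G}_nG_n$ is invertible. If
$n\ge\max(m_0,1)$ and $j\in\{1,\dots,n\}$, then
\begin{equation}
\phi_{n,j}=c_0a_j+c_0\p_0^{\top}(I_{dM}-\tilde{G}_nG_n)^{-1}(\Pi_n\Theta)^*
\{\Lambda^{\top}\Pi_n\Theta v_j+\tilde{v}_{n-j+1}\}.
\label{eq:main}
\end{equation}
\end{theorem}

By Lemma \ref{lem:closed} and \eqref{eq:a} below, every matrix in
\eqref{eq:main} is given by a finite expression. In particular, we recover
\cite[Corollary 7]{I20}.

\begin{corollary}\label{cor:main}
Suppose that $m_0=0$. Then \eqref{eq:main} holds for all $n\in\N$ and
$j\in\{1,\dots,n\}$, with $v_j=\Xi_j\rho$ and
$\tilde{v}_{n-j+1}=\overline{\Xi}_{n-j+1}\tilde{\rho}$.
\end{corollary}

\begin{proof}[\bf Proof]
In this case the sums over $\ell$ in Lemma \ref{lem:closed} are empty.
\end{proof}

\begin{exmp}
Let $d=1$ and $h(z)=h_{\sharp}(z)=1-pz$, where $p$ is real and $0<|p|<1$. Then
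$M=1$, $m_0=0$, $c_0=1$, $a_j=\tilde{a}_j=-p^j$, and
\[
\Lambda=\frac{1}{1-p^2},\qquad \Pi_n\Theta=-p^{n+1}(1-p^2),\qquad
v_j=\tilde{v}_j=-\frac{p^j}{1-p^2}.
\]
Hence $G_n=\tilde{G}_n=-p^{n+1}$, and \eqref{eq:main} reduces to the classical
MA(1) formula $\phi_{n,j}=-(p^j-p^{2n+2-j})/(1-p^{2n+2})$.
\end{exmp}


\appendix

\section{Proof of Lemma \ref{lem:closed}}\label{sec:A}

This is the computation of \cite[Appendix C]{I20}, included to keep the paper
self-contained. For $|y|,|z|<1$, we apply
$\partial_y^{i-1}\partial_z^{j-1}/\{(i-1)!\,(j-1)!\}$ to
\[
\sum_{\ell=0}^{\infty}y^{\ell}z^{\ell+s}=\frac{z^s}{1-yz}.
\]
On the right, $\partial_y^{i-1}/(i-1)!$ produces $z^{s+i-1}(1-yz)^{-i}$, which we
differentiate in $z$ by Leibniz's rule. At $(y,z)=(p_{\mu},\barp_{\nu})$ we get
\begin{equation}
\sum_{\ell=0}^{\infty}p_{\mu,i}(\ell)\,\overline{p_{\nu,j}(\ell+s)}
=\kappa_{i,j}^{\mu,\nu}(s).
\label{eq:kappa}
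\end{equation}
The case $s=0$ is the assertion on $\Lambda$.

Next, the coefficient of $z^k$ in $(1-p_{\nu}z)^{-j}$ is
$\binom{k+j-1}{j-1}p_{\nu}^k=p_{\nu,j}(k+j-1)$. Hence \eqref{eq:pf} and Theorem
\ref{thm:poles} give, for $k\ge1$,
\begin{equation}
\begin{aligned}
a_k&=\rho_{0,k}+\sum_{\nu=1}^K\sum_{j=1}^{m_{\nu}}
\overline{p_{\nu,j}(k+j-1)}\,\rho_{\nu,j},\\
\tilde{a}_k&=\tilde{\rho}_{0,k}+\sum_{\nu=1}^K\sum_{j=1}^{m_{\nu}}
p_{\nu,j}(k+j-1)\,\tilde{\rho}_{\nu,j},
\end{aligned}
\label{eq:a}
\end{equation}
where $\rho_{0,k}=\tilde{\rho}_{0,k}=0$ for $k>m_0$. Substituting \eqref{eq:a}
into \eqref{eq:sums}, and using \eqref{eq:kappa} and its complex conjugate with
$s=n+j-1$, we obtain the formulas for $v_n$ and $\tilde{v}_n$. \qed


\section{Proof of Theorem \ref{thm:main}}\label{sec:B}

Fix $n\ge m_0$ and put $S:=\Pi_n\Theta$, so that $G_n=S\Lambda$ and
$\tilde{G}_n=S^*\Lambda^{\top}$. We first reprove \cite[Lemma 17]{I20}.

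\begin{lemma}\label{lem:hankel}
For $k,\ell\ge0$,
\[
[U]_{-(n+k+\ell+1)}=-\p_k^{\top}S\p_{\ell},\qquad
[U^*]_{n+k+\ell+1}=-\p_k^*S^*\overline{\p}_{\ell}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
The coefficient $[U]_{-(n+k+\ell+1)}$ is the sum of the residues of
$z^{k+n}U(z)z^{\ell}$ inside $\T$. There is no pole at $0$, because $n\ge m_0$.
Multiplying the expansions \eqref{eq:taylor} and \eqref{eq:theta} at each of
$p_1,\dots,p_K$, we find
\[
[U]_{-(n+k+\ell+1)}
=-\sum_{\mu=1}^K\sum_{i,j=1}^{m_{\mu}}
p_{\mu,i}(k+n)\,\theta_{\mu,i+j-1}\,p_{\mu,j}(\ell)
=-\p_{k+n}^{\top}\Theta\p_{\ell}.
\]
Applied to $z^{k+n}=z^kz^n$, \eqref{eq:taylor} also gives
$p_{\mu,j}(k+n)=\sum_{i=1}^jp_{\mu,i}(k)p_{\mu,j-i+1}(n)$, that is,
$\p_{k+n}^{\top}=\p_k^{\top}\Pi_n$. This proves the first identity. For the
second, exchange $k$ and $\ell$ and take adjoints.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
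\emph{Step 1: a solution of the Yule--Walker equations.}
Suppose that $c\in\C^{d\times d}$ and $x\in\C^{d\times dM}$ satisfy
\begin{equation}
x(I_{dM}-\tilde{G}_nG_n)=c\,\p_0^{\top}.
\label{eq:system}
\end{equation}
For $\ell\ge0$, put
\begin{equation}
f_{\ell}:=\delta_{\ell,0}\,c+x\tilde{G}_nS\p_{\ell},\qquad
g_{\ell}:=xS^*\overline{\p}_{\ell}.
\label{eq:fg}
\end{equation}
The definition of $\Lambda$ and \eqref{eq:system} give
\begin{equation}
\sum_{k=0}^{\infty}f_k\p_k^*=c\,\p_0^{\top}+x\tilde{G}_nG_n=x,\qquad
\sum_{k=0}^{\infty}g_k\p_k^{\top}=xS^*\Lambda^{\top}=x\tilde{G}_n.
\label{eq:moments}
\end{equation}
Define $f\in\W_{\le0}$, $g\in\W_{\ge n+1}$ and $\Phi\in\W$ by
\[
f(z):=\sum_{\ell=0}^{\infty}z^{-\ell}f_{\ell},\qquad
g(z):=\sum_{\ell=0}^{\infty}z^{n+1+\ell}g_{\ell},\qquad
\Phi:=fh^{-1}+g(h_{\sharp}^*)^{-1}.
\]
By \eqref{eq:UT} and \eqref{eq:fact},
\begin{equation}
\Phi h=f+gU,\qquad \Phi h_{\sharp}^*=fU^*+g,\qquad \Phi w=fh^*+gh_{\sharp}.
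\label{eq:three}
\end{equation}
From the first two identities, Lemma \ref{lem:hankel} and \eqref{eq:moments}, we
get, for all $\ell\ge0$,
\begin{align*}
[\Phi h]_{-\ell}
&=f_{\ell}-\sum_{k=0}^{\infty}g_k\p_k^{\top}S\p_{\ell}
=f_{\ell}-x\tilde{G}_nS\p_{\ell}=\delta_{\ell,0}\,c,\\
[\Phi h_{\sharp}^*]_{n+1+\ell}
&=g_{\ell}-\sum_{k=0}^{\infty}f_k\p_k^*S^*\overline{\p}_{\ell}
=g_{\ell}-xS^*\overline{\p}_{\ell}=0.
\end{align*}
The first line shows that $\Phi=(\Phi h)h^{-1}$ lies in $\W_{\ge0}$ and has
constant term $cc_0^{-1}$. The second shows that
$\Phi=(\Phi h_{\sharp}^*)(h_{\sharp}^*)^{-1}$ lies in $\W_{\le n}$. Thus $\Phi$ is
a polynomial of degree at most $n$ with $\Phi(0)=cc_0^{-1}$. It satisfies
\eqref{eq:YW} by the third identity in \eqref{eq:three}, since
$fh^*\in\W_{\le0}$ and $gh_{\sharp}\in\W_{\ge n+1}$.

\smallskip
\emph{Step 2: invertibility.}
Let $x(I_{dM}-\tilde{G}_nG_n)=0$, and apply Step 1 with $c=0$. Then $\Phi=0$ by
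Proposition \ref{prop:YW}(i). So $fh^*=-gh_{\sharp}$ lies in
$\W_{\le0}\cap\W_{\ge n+1}=\{0\}$. Hence $f=0$, and \eqref{eq:moments} gives
$x=0$. The square matrix $I_{dM}-\tilde{G}_nG_n$ is therefore invertible.

\smallskip
\emph{Step 3: the formula.}
Apply Step 1 with $c=c_0$ and $x=c_0\p_0^{\top}(I_{dM}-\tilde{G}_nG_n)^{-1}$.
Then $\Phi(0)=I_d$. For $j\in\{1,\dots,n\}$, Proposition \ref{prop:YW}(ii),
\eqref{eq:AR}, \eqref{eq:fg} and \eqref{eq:sums} give
\begin{align*}
\phi_{n,j}=-[\Phi]_j
&=\sum_{\ell=0}^{\infty}f_{\ell}\,a_{j+\ell}
+\sum_{\ell=0}^{\infty}g_{\ell}\,\tilde{a}_{n-j+1+\ell}\\
&=c_0a_j+xS^*\{\Lambda^{\top}Sv_j+\tilde{v}_{n-j+1}\},
\end{align*}
which is \eqref{eq:main}.
\end{proof}

\begin{remark}
The choice \eqref{eq:fg} need not be guessed. For
$\Phi=I_d-\sum_jz^j\phi_{n,j}$, the relations \eqref{eq:YW} allow us to write
$\Phi w=fh^*+gh_{\sharp}$ with $f\in\W_{\le0}$ and $g\in\W_{\ge n+1}$, and then
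\eqref{eq:three} holds. Put $x:=\sum_kf_k\p_k^*$. By Lemma \ref{lem:hankel}, the
conditions $[\Phi h_{\sharp}^*]_{n+1+\ell}=0$ and
$[\Phi h]_{-\ell}=\delta_{\ell,0}c_0$ force first $g_{\ell}$ and then $f_{\ell}$
to have the form \eqref{eq:fg} with $c=c_0$. The definition of $x$ then becomes
\eqref{eq:system}.
\end{remark}


\end{document}
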